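\documentclass[a4paper,12pt]{amsart}
\usepackage{latexsym,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\FFF}{\mathbb F}
\newcommand{\Fbar}{\overline{\mathbb F}}

\title[On the non--existence of near--ovoids and multiple ovoids]{On the
  non--existence of near--ovoids and small multiple ovoids in the parabolic
  quadric $Q(4,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime. By a double count modulo $p$ we show that a maximal partial
ovoid or a minimal blocking set of $Q(4,p)$ is either an ovoid or differs in
size from an ovoid by at least $(\frac12-o(1))p$. This is best possible up to a
factor $2$. The same count excludes $2$-ovoids for all $p\ge11$, and $m$-ovoids
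for $2\le m\le\sqrt p-4$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{ovoid} of the parabolic quadric $Q(4,q)$ is a set of points which meets
every line of the quadric exactly once, see \cite{PayneThas}. It has $q^2+1$
points. The elliptic hyperplane sections, which we call \emph{elliptic
quadrics}, are ovoids, and for prime $q$ there are no others \cite{BGS}. A point
set which meets every line at most once, at least once, or exactly $m$ times is
a \emph{partial ovoid}, a \emph{blocking set}, or an \emph{$m$-ovoid},
respectively. The extendability problem asks for which $\delta$ every partial
ovoid of size $q^2+1-\delta$ lies in an ovoid, and every blocking set of size
$q^2+1+\delta$ contains one.

For even $q$, both statements hold with $\delta$ linear in $q$; see \cite{BDS},
\cite{ESSS}. For odd $q$, to our knowledge, no bound which grows with $q$ was
known. For partial ovoids the case $\delta=1$ is classical \cite{PayneThas}. The
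case $\delta=2$ amounts to the existence problem for sharply transitive subsets
of $SL(2,q)$, and there are exceptions for $q=3,5,7,11$, see \cite{CDS}. De Beule
and G\'acs \cite{DeBeuleGacs} settled this case for non-prime $q$, and Bamberg
and Mattheus \cite{BambergMattheus} recently did so for primes $q\ge13$. Small
odd values of $\delta$ do not occur for maximal partial ovoids \cite{GSV}, so
$\delta=4$ was the first open case. For blocking sets, De Beule and Metsch
\cite{DeBeuleMetsch} treated $\delta=1$ for prime $q$.

We determine the right order of magnitude for prime $q=p$. Both statements hold
for $\delta\le(p+3)/2-(3p^2)^{1/3}$ (Theorems \ref{th:partial} and
\ref{th:blocking}), while both are known to fail for $\delta=p-1$. For non-prime
odd $q$ we extend partial ovoids with $\delta\le\sqrt q$ (Theorem
\ref{th:nonprime}). We also decide whether $Q(4,p)$ has a $2$-ovoid for every
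prime except $7$ (Theorem \ref{th:movoid}).

The method comes from M\"uller and Nagy \cite{MuellerNagy}. They express sharp
transitivity as a linear system, and contradict it by computing a sum of
intersection numbers in two ways modulo a prime. We do this count with
polynomials in place of subsets. Rather than showing that there is no solution,
it shows that every solution has too many nonzero entries.

Throughout, $q$ is a power of an odd prime $p$, and $\Fbar$ is the algebraic
closure of $\FFF_q$. We use the Klein correspondence in the following form. There
is a nondegenerate quadratic form $Q(x)=x\cdot x$ on $V=\FFF_q^5$ such that the
lines of $PG(3,q)$ are the singular points of $V\oplus\FFF_q$ with respect to
\[ (x,t)\cdot(a,b)=x\cdot a-tb. \]
Two lines meet if and only if they are orthogonal. The map $(x,t)\mapsto(x,-t)$
is induced by a symplectic polarity $\perp$ of $PG(3,q)$. Its fixed lines, called
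\emph{isotropic}, are the points of $Q(4,q)$. A line of $Q(4,q)$ consists of the
isotropic lines through a point of $PG(3,q)$. The non-isotropic lines come in
\emph{polar pairs} $(e,\pm1)$ with $Q(e)=1$. Our system, in integer unknowns
$w(X)$ indexed by the lines of $PG(3,q)$, is
\begin{equation}\label{eq:system}
\sum_{X\ni P}w(X)=m\qquad\text{for all points $P$ of $PG(3,q)$}.
\end{equation}
The $m$-ovoids are the $\{0,1\}$-solutions which vanish on the non-isotropic
lines. The value of a weight function on a set always means the sum of its values
on the elements.

\section{Contradicting polynomials}

All our results rest on the following double count.

\begin{lemma}\label{lm:count}
Let $w$ be a solution of \eqref{eq:system}, and let $Y,Y'$ be singular vectors
over $\Fbar$. Then
\[ \sum_X w(X)\,(X\cdot Y)^{p-1}(X\cdot Y')^{q-p}=0. \]
\end{lemma}
\begin{proof}
There are linear forms $y_1,\dots,y_4$ on $\Fbar^4$ such that for
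$X=v_1\wedge v_2$ we have $X\cdot Y=y_1(v_1)y_2(v_2)-y_1(v_2)y_2(v_1)$, and
likewise for $Y'$ with $y_3,y_4$. Put $f=(y_1y_2)^{p-1}(y_3y_4)^{q-p}$, a form of
degree $2(q-1)$. We sum $w(X)f(v)$ over all pairs $(X,v)$, where $v\in\FFF_q^4$
is a vector in $X$. Summing over $X$ first, we get $m\sum_vf(v)$. This is $0$
because $\deg f<4(q-1)$.

For fixed $X$, the sum of $f(sv_1+tv_2)$ over $s,t\in\FFF_q$ is the coefficient
of $(st)^{q-1}$ in this polynomial. If $n$ is a power of $p$, then
$\binom{n-1}i\equiv(-1)^i\pmod p$, so the coefficient of $(st)^{n-1}$ in
$((as+bt)(cs+dt))^{n-1}$ is
\[ \sum_{i=0}^{n-1}(ad)^i(bc)^{n-1-i}=(ad-bc)^{n-1}. \]
The second factor of $f$ is a polynomial in $s^p,t^p$, so only the monomial
$(st)^{p-1}$ of the first factor contributes. Using the formula for $n=p$ and
$n=q/p$, we see that the coefficient is $(X\cdot Y)^{p-1}(X\cdot Y')^{q-p}$.
\end{proof}

For prime fields, we deduce that a solution which involves a few non-isotropic
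lines has to involve very many isotropic ones. The last step of the proof is the
classical way of bounding the length of a sum of powers by differentiation, cf.\
\cite{Reznick}.

\begin{lemma}\label{lm:support}
Let $q=p$, and let $w$ be a solution of \eqref{eq:system}. Assume that the
non-isotropic lines of nonzero weight form $s$ polar pairs, where
$2\le2s\le(p+1)/2$, and that both lines of the $i$-th pair have the same weight
$n_i\not\equiv0\pmod p$. Then at least $1^2+2^2+\dots+n^2$ isotropic lines have
nonzero weight, where $n=(p+3)/2-2s$.
\end{lemma}
\begin{proof}
Let $(e_i,\pm1)$ be the pairs, and let $T$ be the set of points of $Q(4,p)$ of
nonzero weight. We work with polynomials in $a\in V\otimes\Fbar$, in orthonormal
coordinates. Put $\ell_i(a)=e_i\cdot a$. If $b^2=Q(a)$, then
$(\ell_i-b)^{p-1}+(\ell_i+b)^{p-1}=2H_i$, where
\[ H_i=\sum_{j=0}^{(p-1)/2}Q^j\ell_i^{p-1-2j}
      =\frac{Q^{(p+1)/2}-\ell_i^{p+1}}{Q-\ell_i^2}. \]
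Thus Lemma \ref{lm:count} with $Y=(a,b)$ gives the polynomial identity
\begin{equation}\label{eq:powers}
\sum_{x\in T}w(x)(x\cdot a)^{p-1}=-2\sum_{i=1}^sn_iH_i(a).
\end{equation}

For a form $f$, write $f(\partial)$ for the differential operator obtained by
substituting the partial derivatives for the variables. Then $\ell_i(\partial)$
is the derivative in the direction $e_i$. It maps $\ell_i$ to $1$ and $Q$ to
$2\ell_i$, so it kills $Q-\ell_i^2$. With $r=(p-3)/2$ we obtain
\[ \ell_i(\partial)H_i=\frac{\ell_iQ^{r+1}-\ell_i^p}{Q-\ell_i^2},\qquad
   \ell_i(\partial)^2H_i=\frac{Q^{r+1}-\ell_i^2Q^r}{Q-\ell_i^2}=Q^r. \]
The last expression does not depend on $i$.

Let $f$ be a form of degree $n-1$ which vanishes on $T$. Since
$f(\partial)(x\cdot a)^{p-1}$ is a multiple of $f(x)$, the operator $f(\partial)$
kills the left hand side of \eqref{eq:powers}. Applying
$(f\ell_1^2\cdots\ell_s^2)(\partial)$ to \eqref{eq:powers}, we get
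\[ (fN)(\partial)\,Q^r=0,\qquad\text{where }
   N=\sum_{i=1}^sn_i\prod_{j\ne i}\ell_j^2. \]
The degree of $fN$ is $n-1+2s-2=r$. By the product rule,
$g(\partial)Q^r\equiv2^rr!\,g\pmod Q$ for every form $g$ of degree $r$. As $r<p$,
the irreducible polynomial $Q$ divides $fN$.

The surface $Q=\ell_1=0$ is irreducible and spans the hyperplane $\ell_1=0$, and
no other $\ell_j$ is proportional to $\ell_1$. So this surface has a point with
$\ell_2\cdots\ell_s\ne0$, and $N$ does not vanish there. Hence $Q\nmid N$, and
$Q\mid f$.

We have shown that a form of degree $n-1$ is determined modulo $Q$ by its values
on $T$. Therefore $\abs T\ge\binom{n+3}4-\binom{n+1}4=1^2+\dots+n^2$.
\end{proof}

The case $s=1$ is a statement about the linear system of \cite{MuellerNagy}. For
large $p$ it strengthens the theorem of Bamberg and Mattheus
\cite{BambergMattheus}, whose proof also starts from power sums which vanish
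modulo $p$.

\begin{corollary}
For $g\in G=SL(2,p)$, let $\pi(g)$ be its permutation matrix on
$\FFF_p^2\setminus\{0\}$, and let $J$ be the all-one matrix. If
$\sum_gx_g\pi(g)=mJ$ with integers $x_g$ and $p\nmid m$, then at least
$\abs G/24$ of the $x_g$ are nonzero.
\end{corollary}
\begin{proof}
Equip $\FFF_p^2\oplus\FFF_p^2$ with the difference of the two determinant forms.
The graphs of the elements $g\in G$ are isotropic lines, and the two summands are
a polar pair. Giving them the weights $x_g$ and $m$, respectively, we get a
solution of \eqref{eq:system}. Lemma \ref{lm:support} applies with $n=(p-1)/2$,
and $1^2+\dots+n^2=p(p^2-1)/24$.
\end{proof}

In order to treat partial ovoids and blocking sets, we have to complete them to
solutions of \eqref{eq:system}. Let $q+b(q)$ be the smallest size of a point set
in the plane $PG(2,q)$ which meets every line and contains none. Bruen
\cite{Bruen} proved $b(q)\ge\sqrt q+1$, and Blokhuis \cite{Blokhuis} proved
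$b(p)\ge(p+3)/2$. The next lemma is known, see \cite{Mesner}, \cite{ESSS},
\cite{GSV}. We include a short proof.

\begin{lemma}\label{lm:complete}
Let $0\le\delta\le q$ and $\delta<b(q)$. Let $T$ be a partial ovoid of size
$q^2+1-\delta$, or a blocking set of size $q^2+1+\delta$. Then one obtains a
solution of \eqref{eq:system} with $m=1$ by adding a multiset of $\delta$ lines
to the characteristic function of $T$, or by subtracting one from it,
respectively. This multiset is a sum of isotropic lines and polar pairs.
\end{lemma}
\begin{proof}
Let $c(P)$ be the number of lines from $T$ through the point $P$ of $PG(3,q)$.
Put $h=1-c$ in the first case and $h=c-1$ in the second. Then $h\ge0$, and $h$
has total weight $\delta(q+1)$. An isotropic line lies in the plane $P^\perp$ if
and only if it contains $P$. Hence $c(P^\perp)=\abs T+qc(P)$, that is,
\begin{equation}\label{eq:tight}
h(P^\perp)=\delta+qh(P).
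\end{equation}
We show by induction on $\delta$ that an integer valued function with these three
properties is a sum of isotropic lines and polar pairs. Assume $\delta>0$.
Summing \eqref{eq:tight} over the planes through a line $X$ gives
$h(X)=h(X^\perp)$. Choose $P$ with $h(P)$ positive and minimal. Every line $X$ in
$P^\perp$ meets the support of $h$, because $P\in X^\perp$. By \eqref{eq:tight},
the support has at most $q+\delta$ points in $P^\perp$, so it contains a line
$X$.

For $R\in X^\perp$ we have $h(R^\perp)\ge q+1>\delta$, hence $h(R)>0$. So the
support contains $X\cup X^\perp$. The characteristic function of this set
satisfies \eqref{eq:tight} with $1$ in place of $\delta$ if $X=X^\perp$, and with
$2$ otherwise. We subtract it from $h$ and use induction.
\end{proof}

We come to our main application.

\begin{theorem}\label{th:partial}
Let $p$ be an odd prime and $0\le\delta\le(p+3)/2-(3p^2)^{1/3}$. Then every
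partial ovoid of $Q(4,p)$ of size $p^2+1-\delta$ is contained in an elliptic
quadric.
\end{theorem}
\begin{proof}
Note that $\delta\le(p-3)/2$. Let $w$ be the solution given by Lemma
\ref{lm:complete}. At most $p^2+1+2\delta<p^2+p$ isotropic lines have nonzero
weight. Suppose that $s\ge1$ different polar pairs occur. Then $2s\le\delta$, and
their weights satisfy $0<\abs{n_i}<p$. In Lemma \ref{lm:support} we have
$n\ge(3p^2)^{1/3}$, so
\[ 1^2+\dots+n^2>\frac{n^3}3+\frac{n^2}2>p^2+p, \]
a contradiction. Hence all added lines are isotropic, and $w$ is the
characteristic function of an ovoid. By \cite{BGS}, this is an elliptic quadric.
\end{proof}

If $q$ is not a prime, we can use the freedom to choose $Y$ and $Y'$
independently. The case $\delta=2$ of the following result is the theorem of De
Beule and G\'acs \cite{DeBeuleGacs}.

\begin{theorem}\label{th:nonprime}
Let $q$ be odd and not a prime, $0\le\delta\le q/p$ and $\delta<b(q)$. Then every
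partial ovoid of $Q(4,q)$ of size $q^2+1-\delta$ is contained in an ovoid. In
particular, this holds for $\delta\le\sqrt q$.
\end{theorem}
\begin{proof}
By Lemma \ref{lm:complete}, the partial ovoid extends to a partition of $PG(3,q)$
into lines. Let $X_j=(x_j,1)$, $1\le j\le n$, be its non-isotropic lines, so
$n\le q/p$. Suppose that $n\ge1$. We apply Lemma \ref{lm:count} with $Y=(x_1,-1)$
and with $Y=(x_1,1)$, and subtract. The isotropic lines cancel, and we get
\[ \sum_{j=1}^n\varphi_j\,(X_j\cdot Y')^{q-p}=0,\qquad
   \varphi_j=(x_j\cdot x_1+1)^{p-1}-(x_j\cdot x_1-1)^{p-1}, \]
for all singular $Y'$. Note that $\varphi_1=1$.

Let $Y_0$ belong to the partial ovoid. Then $\alpha_j=X_j\cdot Y_0\ne0$. For
$j\ne k$ the vector $X_j/\alpha_j-X_k/\alpha_k$ is nonsingular, so it is not a
multiple of $Y_0$. Over $\Fbar$, the singular vectors orthogonal to $Y_0$ form an
irreducible variety which spans the hyperplane orthogonal to $Y_0$. Hence there
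is such a vector $Y_1$ for which the elements $\beta_j=X_j\cdot Y_1/\alpha_j$ are
pairwise distinct. Take $Y'=Y_0+\tau Y_1$, $\tau\in\Fbar$. As
$(1+z)^{q-p}=\sum_{0\le i<q/p}(-z)^{pi}$, comparing coefficients of the powers of
$\tau$ yields
\[ \sum_{j=1}^n\varphi_j\alpha_j^{q-p}\beta_j^{pi}=0\qquad(0\le i<q/p). \]
By Vandermonde's determinant all $\varphi_j$ vanish, a contradiction.
\end{proof}

\section{On $m$-ovoids and blocking sets}

In this section $q=p$, and $w$ is an integer weight function on the points of
$Q(4,p)$ for which every line has weight $m$. The total weight is $m(p^2+1)$. By
Lemma \ref{lm:count} we have $\sum_xw(x)(x\cdot a)^{p-1}=0$ for all $a\in V$, so
every hyperplane has weight $\equiv m\pmod p$. This congruence is due to Ball
\cite{Ball} for ovoids, see \cite{BKLP} for $m$-ovoids. For an elliptic quadric
$E$ we can thus write
\[ w(E)=m(p+1)+pk_E,\qquad g_E=k_E(k_E+1), \]
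where $k_E$ is an integer, and hence $g_E\ge0$. Non-negative polynomials in the
intersection numbers are used in a similar way in \cite{BGS} and
\cite{BambergMattheus}. Here we exploit that the sum of the $g_E$ is known at each
single point.

\begin{lemma}\label{lm:local}
Put $d=w^2-w$. Let $x$ be a point of $Q(4,p)$, let $D_1$ be the sum of $d$ over
the points not collinear with $x$, and let $D_2$ be its sum over the points
$y\ne x$ collinear with $x$. Then
\[ \sum_{E\ni x}g_E=(p+1)m(m-1)+p(p+3-4m)w(x)+(2p-1)d(x)+D_1-D_2. \]
\end{lemma}
\begin{proof}
Put $u=m-w(x)$ and $t=pm-u$. Projection from $x$ identifies the points not
collinear with $x$ with $AG(3,p)$. Their total weight is $pt$. The affine planes
correspond to the hyperplanes through $x$ other than the tangent hyperplane at
$x$. Let $c$ denote the weight of an affine plane. A point lies on $p^2+p+1$
planes and two points lie on $p+1$ planes, so summing over all planes gives
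\[ \sum(c-t)=0,\qquad\sum(c-t)^2=p^2(D_1+pt)-pt^2. \]

There are three kinds of hyperplanes. A hyperbolic one has weight $m(p+1)$ and
contains two lines through $x$, so $c=t$. The tangent hyperplane at a point
$y\ne x$ collinear with $x$ has $c=p(m-w(y))$, so $c-t=u-pw(y)$. These
hyperplanes contribute $0$ to the first sum and $p^2D_2+p(p+1)u(p-u)$ to the
second. Finally, there are $p^2(p-1)/2$ elliptic quadrics $E$ through $x$. For
these $c=w(E)-w(x)$, so $c-t=pk_E+2u$. We obtain
\begin{align*}
\sum_{E\ni x}k_E&=-up(p-1),\\
\sum_{E\ni x}k_E^2&=2u^2(p-1)+\frac{t(p^2-t)-(p+1)u(p-u)}p+D_1-D_2.
\end{align*}
Adding these equations and substituting for $t$ and $u$ gives the claim.
\end{proof}

For odd $q$, the quadric $Q(4,q)$ has $m$-ovoids with $m=(q\pm1)/2$, see
\cite{BLP}, \cite{FMX}, \cite{FengTao}. In particular, $2$-ovoids exist for
$q=3$ and $q=5$. Their existence for larger odd $q$ has been open, and we know of
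no earlier theorem which excludes any value of $m$ for infinitely many $q$.

\begin{theorem}\label{th:movoid}
Let $p$ be a prime. If $m=2$ and $p\ge11$, or if $2\le m\le\sqrt p-4$, then
$Q(4,p)$ has no $m$-ovoid.
\end{theorem}
\begin{proof}
Let $w$ be the characteristic function of an $m$-ovoid, so $d=0$. By Lemma
\ref{lm:local},
\begin{equation}\label{eq:local}
\sum_{E\ni x}g_E=A+Cw(x),\qquad A=(p+1)m(m-1),\quad C=p(p+3-4m).
\end{equation}
We sum \eqref{eq:local} over all points, and then over the points of the
$m$-ovoid. This gives
\begin{gather*}
G:=\sum_Eg_E=(p+1)A+mC=m(p-1)(mp-m+1),\\
\sum_Eg_Ew(E)=m(p^2+1)(A+C).
\end{gather*}
Thus the mean of the $k_E$ with respect to the weights $g_E$ is
\[ \kappa=\frac{p(p-1)^2-(m-1)(5p^2-2p+1)+2(m-1)^2(p+1)}{(p-1)(mp-m+1)}. \]
Fix $E$ with $k=k_E\ge\kappa$. As $\abs E\equiv1\not\equiv m\pmod p$, there is a
point $x\in E$ with $w(x)=0$. Hence \eqref{eq:local} implies
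\begin{equation}\label{eq:upper}
k(k+1)\le A.
\end{equation}
Next we sum \eqref{eq:local} over all $x\in E$. Any other elliptic quadric shares
at most $p+1$ points with $E$, so
\[ (p^2+1)A+Cw(E)\le(p+1)G+(p^2-p)k(k+1), \]
which simplifies to
\begin{equation}\label{eq:gap}
Ck\le2A+(p-1)k(k+1).
\end{equation}

First let $m=2$ and $p\ge11$. Then $\kappa=(p^2-6p-1)/(2p-1)>2$, so $k\ge3$, and
\eqref{eq:gap} reads
\[ p(p-5)\le\frac{4(p+1)}k+(p-1)(k+1). \]
If $p=11$, then $k=3$ or $4$ by \eqref{eq:upper}, and we get $66\le56$ or
$66\le62$. If $p\ge13$, then $k\le p-8$ by \eqref{eq:upper}, and the right hand
side is at most $4(p+1)/3+(p-1)(p-7)<p(p-5)$. Both cases are impossible.

Now let $p\ge(m+4)^2$. The numerator of $\kappa$ exceeds $p(p-1)(p-1-5m)$ and its
denominator is less than $mp(p-1)$, so $k>(p-1)/m-5>10$. As $A\le m^2p$, we have
$k<m\sqrt p$ by \eqref{eq:upper}. Dividing \eqref{eq:gap} by $pk$ gives
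\[ p+2-4m<k+\frac{2m^2}k. \]
The right hand side is convex in $k$, so it is at most the larger of $10+m^2/5$
and $m\sqrt p+2$. However, $p+2-4m\ge m^2+4m+18$, and
$p-m\sqrt p\ge4\sqrt p>4m$. So the left hand side exceeds both numbers, a
contradiction.
\end{proof}

Lemma \ref{lm:local} allows negative weights. This is what we need to carry
Theorem \ref{th:partial} over to blocking sets.

\begin{theorem}\label{th:blocking}
Let $p$ be an odd prime and $0\le\delta\le(p+3)/2-(3p^2)^{1/3}$. Then every
blocking set of $Q(4,p)$ of size $p^2+1+\delta$ contains an elliptic quadric.
\end{theorem}
\begin{proof}
Let $w$ be the solution given by Lemma \ref{lm:complete}. The estimate in the
proof of Theorem \ref{th:partial} applies unchanged, and shows that all
subtracted lines are isotropic. So $w$ is a weight function on $Q(4,p)$ with
$m=1$. We have $w\le1$, and the negative values of $w$ add up to at least
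$-\delta$.

Suppose that $w(x)=-j<0$. Then $D_1\le(\delta-j)(\delta-j+1)$ and $D_2\ge0$.
Lemma \ref{lm:local} and $2\delta\le p-3$ yield
\begin{align*}
0&\le-jp(p-1)+(2p-1)j(j+1)+D_1\\
 &<-jp(p-3-2j)+D_1\\
 &\le(\delta-j)(\delta-j+1-2jp)\le0,
\end{align*}
which is absurd. Hence $w$ is the characteristic function of an ovoid inside the
blocking set, and this is an elliptic quadric by \cite{BGS}.
\end{proof}

\section{Remarks on the remaining cases}

For every odd $q$ there is a maximal partial ovoid of size $q^2-q+2$, see
\cite[Section 9]{Kantor}. One removes a suitable conic from an elliptic quadric,
and adds the two points which are collinear with all points of the conic.
Likewise, a tangent cone without its vertex is a blocking set of size $q^2+q$
which contains no ovoid. So in both extendability problems for $Q(4,p)$, the
smallest $\delta$ for which the statement fails satisfies
\[ \frac{p+3}2-(3p^2)^{1/3}<\delta\le p-1. \]
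The left hand side exceeds $4$ for $p\ge41$. We have not determined the exact
value. It may be $p-1$ for all large $p$, but Lemmas \ref{lm:support} and
\ref{lm:complete} both stop at about $p/2$.

For $2$-ovoids, the prime $7$ remains open: here $\kappa=6/13$, and
\eqref{eq:upper} and \eqref{eq:gap} are compatible. We also do not know whether
$\sqrt p-4$ in Theorem \ref{th:movoid} can be replaced by a linear function of
$p$. Finally, if $q$ is not a prime, then the numbers $k_E$ need not be integers,
and our proofs of Theorems \ref{th:movoid} and \ref{th:blocking} do not apply.

\end{document}
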